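\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=(\roman*),leftmargin=2.15em,itemsep=0.15em,topsep=0.35em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\inte}{\operatorname{int}}

\title{The Brownian Property for Implicit Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Eremenko, Nadi recently found an entire relation
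$F(z,w)=0$ with an implicit germ that cannot be continued along any ray from
its centre. We determine all restrictions on the analytic continuation of
implicit germs: a holomorphic germ continues along exactly the same paths as
some implicit germ if and only if it continues along almost every Brownian
path. We deduce that there is an entire relation all of whose implicit germs
tend to infinity on every ray within distance one, and we characterize the
stars and the exceptional sets of implicit germs. We also characterize the
first coordinates of proper holomorphic maps from the disc to $\C^2$, and we
construct a smooth curve none of whose germs continues along any ray.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Throughout, $\Delta(z,r)$ is the open disc of centre $z$ and radius $r$,
$\D$ is the unit disc, and $m$ is normalized length on $\T=\partial\D$.
If $F\in\mathcal O(\C^2)$, $F(z_0,w_0)=0$ and $F_w(z_0,w_0)\ne0$, then the
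holomorphic solution of
\[
 F(z,\varphi(z))=0,\qquad \varphi(z_0)=w_0,
\]
is called a \emph{regular implicit germ} of $F$. We call $F$
\emph{irreducible} if its divisor is an irreducible curve of multiplicity one.

For a holomorphic germ at $z_0$, let $R_\theta\in(0,\infty]$ be the supremum
of those $t$ for which it continues analytically along
$[z_0,z_0+te^{i\theta}]$. Its \emph{star} is the domain
$\{z_0+te^{i\theta}:0\le t<R_\theta\}$, and its \emph{exceptional set} is
$\{e^{i\theta}:R_\theta<\infty\}$. The germ has the \emph{Gross property} if
this set has measure zero. We say that it has the \emph{Brownian property} if
it continues analytically, for all time, along almost every path of plane
Brownian motion started at $z_0$.

In 1918, Gross established the first property for local inverses of functions
meromorphic in $\C$ \cite{Gross}. The exceptional set of such an inverse can
have positive capacity \cite{NadiCapacity}. The singularities of implicit
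functions were studied by Julia in 1926. Lelong and Tsuji showed that the set
omitted by a nonconstant projection of an irreducible analytic curve in $\C^2$
has capacity zero; see \cite{Eremenko2006} and \cite[Theorem~VIII.37]{Tsuji}.
In 1936, Sto\"ilow showed that implicit germs have the Iversen property, that
is, every path from the centre is a uniform limit of paths along which
continuation is possible \cite{Stoilow}.

Eremenko asked whether implicit germs have the Gross property
\cite{Eremenko2015}. In 2026, Nadi gave a negative answer by constructing one
regular implicit germ with $R_\theta<\infty$ for every $\theta$, whose modulus
tends to infinity at the end of each ray \cite[Theorem~1.1]{Nadi}. This leaves
the problem of finding what does restrict the continuation of implicit germs.
We prove that the Brownian property is the only restriction.

\begin{theorem}\label{thm:main}
For a holomorphic germ $\psi$ at $z_0\in\C$, the following are equivalent.
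\begin{enumerate}
\item The germ $\psi$ has the Brownian property.
\item Some $F\in\mathcal O(\C^2)$ has a regular implicit germ $\varphi$ at
$z_0$ that continues analytically along exactly the same paths as $\psi$.
\end{enumerate}
In this case one can take $F$ irreducible and arrange that
$|\varphi(\gamma(t))|\to\infty$ as $t\to1^-$ for every path
$\gamma\colon[0,1]\to\C$ such that continuation is possible on $[0,1)$ but not
on $[0,1]$.
\end{theorem}

The first application extends Nadi's theorem from one germ to all germs, with
a uniform bound.

\begin{theorem}\label{thm:all}
There is an irreducible $F\in\mathcal O(\C^2)$ such that, for every regular
implicit germ $\varphi$ of $F$, with any centre $z_0$, and for every $\theta$,
\[
 R_\theta<1,\qquad
 |\varphi(z_0+te^{i\theta})|\longrightarrow+\infty\quad(t\to R_\theta^-).
\]
Moreover, no such germ continues along a path whose real or imaginary part is
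strictly monotone and changes by more than $1/2$.
\end{theorem}

The second application determines the possible functions
$\theta\mapsto R_\theta$. The \emph{tips} of a starlike domain
$S=\{te^{i\theta}:0\le t<R(\theta)\}$ are the points $R(\theta)e^{i\theta}$
with $R(\theta)<\infty$.

\begin{theorem}\label{thm:star}
A domain $S$, starlike with respect to $0$, is the star of a regular implicit
germ at $0$ if and only if its set of tips has harmonic measure zero in $S$.
The germ can then be chosen to have radial limit $\infty$ at every tip.
A subset of $\T$ is the exceptional set of a regular implicit germ if and only
if it is an $F_\sigma$ set.
\end{theorem}

In 1975, Alexander showed that universal coverings of complements of closed
sets of capacity zero, with at least two points, occur as first coordinates of
proper holomorphic maps $\D\to\C^2$ \cite{Alexander}. Nadi's example uses the
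composition of such a covering with a special inner function.
Theorem~\ref{thm:main} rests on a description of all first coordinates.

\begin{theorem}\label{thm:coordinate}
For a nonconstant $f\in\mathcal O(\D)$, the following are equivalent.
\begin{enumerate}
\item There is $g\in\mathcal O(\D)$ such that $(f,g)\colon\D\to\C^2$ is proper.
\item There is $g\in\mathcal O(\D)$ such that $(f,g)$ is a proper immersion.
\item For every $r>0$ and every conformal map $\Phi$ of $\D$ onto a component
of $\{|f|<r\}$, the function $f\circ\Phi/r$ is inner.
\end{enumerate}
The word ``immersion'' in \textup{(ii)} cannot be replaced by ``embedding''.
\end{theorem}

The curves above, like the curve in \cite{Nadi}, may have self-intersections,
and by the last assertion these cannot always be removed by changing $g$.
A separate construction gives a smooth counterexample to Eremenko's question.

\begin{theorem}\label{thm:smooth}
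There is $F\in\mathcal O(\C^2)$ whose zero set is a properly embedded copy of
$\D$, with $dF\ne0$ on it, such that $F(z,\varphi(z))=0$ has no continuous
solution $\varphi$ on any ray in $\C$.
\end{theorem}

The projection of this curve may have critical points. We do not know whether
there is an example as in Theorem~\ref{thm:all} with $F_w\ne0$ on the whole
zero set.

Condition (iii) of Theorem~\ref{thm:coordinate} is a form of Heins's notion of
a map of type Bl \cite{Heins}. The necessity statements in
Theorems~\ref{thm:main} and \ref{thm:coordinate} are a probabilistic form of
the classical argument behind the theorem of Lelong and Tsuji, and the main
point here is the converse. For Brownian motion in function theory see
\cite{Davis}, and for continuation of germs along Brownian paths see
\cite{Hussenot}. The use of Fatou's peak functions and the passage from a
proper map to an entire relation are taken from \cite{Nadi}. The idea of
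letting rays pass through narrow gates while Brownian paths are lost in wings
is Stephenson's \cite{Stephenson}. Theorem~\ref{thm:smooth} uses a lemma of
Alarc\'on and Forstneri\v c \cite{AF}.

Section~\ref{sec:brownian} concerns lifts of Brownian paths. In
Section~\ref{sec:immersion} we prove an approximation lemma and use it to
construct the second coordinate. Section~\ref{sec:domains} supplies the Riemann
domains for Theorems~\ref{thm:all} and \ref{thm:star}, and
Section~\ref{sec:embedding} treats embeddings. The theorems are proved in
Section~\ref{sec:proofs}.

\section{Lifts of Brownian paths}\label{sec:brownian}

Let $X$ be a connected Riemann surface and let $f\in\mathcal O(X)$ be
nonconstant. We call $(X,f)$ a \emph{Riemann domain} if $f$ has no critical
points. A \emph{lift} of a path $\gamma$ is a continuous path
$\widetilde\gamma$ with $f\circ\widetilde\gamma=\gamma$. If $\gamma$ is
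continuous on $[0,\tau]$, a lift defined on $[0,\tau)$ either converges or
leaves every compact set as $t\to\tau$. Indeed, its cluster set in the
one-point compactification of $X$ is connected and countable.

Fix a noncritical point $x_0\in X$, and let $B_t$ be plane Brownian motion
started at $f(x_0)$. Almost surely $B_t$ avoids any given countable set for all
$t>0$, and we use this fact without further comment. In particular, $B_t$ has a
unique maximal lift $Z_t$, $0\le t<\tau$, with $Z_0=x_0$. If $\tau<\infty$, then
$Z_t$ leaves every compact set as $t\to\tau$.

We call $(X,f)$ \emph{stochastically complete} if $\tau=\infty$ almost surely.
By the strong Markov property, $\mathbb P_x\{\tau<\infty\}$ is a nonnegative
harmonic function of the noncritical point $x$, so the definition does not
depend on $x_0$. For $r>|f(x_0)|$, let $\Omega_r$ be the component of
$\{|f|<r\}$ containing $x_0$, and let $T_r$ be the first time at which
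$|B_t|=r$.

\begin{lemma}\label{lem:necessity}
If $g\in\mathcal O(X)$ and $(f,g)\colon X\to\C^2$ is proper, then $(X,f)$ is
stochastically complete.
\end{lemma}

\begin{proof}
After adding a constant, assume that $g(x_0)\ne0$. Almost surely $Z_t$ avoids
the zeros of $g$, so $\log|g(Z_t)|$ is a continuous local martingale on
$[0,\tau)$. It is therefore a time change of one-dimensional Brownian motion,
and almost surely does not tend to $+\infty$. On the event $\tau<\infty$,
properness would force it to do so.
\end{proof}

\begin{lemma}\label{lem:barrier}
Let $u$ be continuous and superharmonic on $X$, and bounded below on every
$\Omega_r$. Then, almost surely on the event $\tau<\infty$, the function
$u(Z_t)$ is bounded on $[0,\tau)$.
\end{lemma}

\begin{proof}
For $t<\min(\tau,T_r)$, the process $u(Z_t)$ is a local supermartingale that is
bounded below. By the maximal inequality its paths are almost surely bounded.
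If $\tau<\infty$, then $\tau<T_r$ for some integer $r$.
\end{proof}

Suppose now that $X$ is conformally a disc. By the maximum principle, each
component $\Omega$ of $\{|f|<r\}$ is simply connected. Let
$\Phi\colon\D\to\Omega$ be conformal. We call $r$ \emph{regular} if no critical
value of $f$ has modulus $r$.

\begin{lemma}\label{lem:inner}
The pair $(X,f)$ is stochastically complete if and only if all the functions
$f\circ\Phi/r$ are inner. In that case, for regular $r$, there is a closed set
$E\subset\T$ with $m(E)=0$ such that $f\circ\Phi$ extends continuously to
$\overline\D\setminus E$ and has modulus $r$ on $\T\setminus E$.
\end{lemma}

\begin{proof}
Take $x_0\in\Omega$ and put $\sigma=\min(\tau,T_r)$. By conformal invariance,
$\Phi^{-1}(Z_t)$, $t<\sigma$, is a time change of Brownian motion in $\D$ run
until it reaches $\T$. A bounded holomorphic function converges almost surely
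along this motion to its radial limit at the exit point. Hence $f\circ\Phi/r$
is inner if and only if $|B_\sigma|=r$ almost surely, that is, $\tau\ge T_r$
almost surely. Since $T_r\to\infty$ as $r\to\infty$, the first assertion
follows.

If $r$ is regular, the boundary of $\Omega$ in $X$ consists of analytic curves
with $\Omega$ on one side. By reflection, $\Phi^{-1}$ extends conformally across
them and maps them onto an open set $U\subset\T$. If $\tau=\infty$, the path
$Z_t$ leaves $\Omega$ through one of these curves. Thus $m(U)=1$, and we take
$E=\T\setminus U$.
\end{proof}

\section{Construction of a proper holomorphic immersion}\label{sec:immersion}

In the next two lemmas, $X$ is conformally a disc and $(X,f)$ is stochastically
complete. Put $K_r=\{x\in X:|f(x)|\le r\}$. This set is closed, but in general
not compact. Let $A_r$ be the Banach space of continuous functions $u$ on $K_r$
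that are holomorphic on $\{|f|<r\}$ and for which $\{|u|\ge\eps\}$ is compact
for every $\eps>0$. Let $A_\infty$ consist of the functions in $\mathcal O(X)$
whose restriction to each $K_r$ belongs to $A_r$.

Let $\rho>r$ be regular, let $\Omega$ be a component of $\{|f|<\rho\}$, and let
$\Phi$ and $E$ be as in Lemma~\ref{lem:inner}. That lemma shows that
\[
 Y_r=\Phi^{-1}(K_r)\cup E
\]
is compact. Also, $\Omega\cap K_r$ is open and closed in $K_r$. Consequently, if
$v$ belongs to the disc algebra $A(\D)$ and vanishes on $E$, then the function
\[
 v^\Omega=v\circ\Phi^{-1}\ \text{ on }\Omega\cap K_r,
 \qquad v^\Omega=0\ \text{ on }K_r\setminus\Omega,
\]
belongs to $A_r$. By Fatou's theorem on closed sets of measure zero
\cite{Fatou}, there is $\chi\in A(\D)$ with $\chi=1$ on $E$ and $|\chi|<1$ on
$\overline\D\setminus E$. If $E$ is empty, we take $\chi=0$.

\begin{lemma}\label{lem:runge}
For every $r>0$, the restrictions of functions in $A_\infty$ are dense in $A_r$.
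\end{lemma}

\begin{proof}
We first approximate $u\in A_r$ by an element of $A_{r+1}$. Fix $\eps>0$ and a
regular $\rho>r+1$. Only finitely many components $\Omega$ of $\{|f|<\rho\}$
meet the compact set $\{|u|\ge\eps\}$. Consider one of them.

We claim that $\C\setminus Y_r$ is connected. It is enough to show that every
component $V$ of $\D\setminus Y_r=\{|f\circ\Phi|>r\}$ has a boundary point in
$\T\setminus E$. Suppose that $V$ has none. The function equal to
$|f\circ\Phi|-r$ on $V$ and to zero elsewhere in $\D$ is then bounded and
subharmonic, with limit zero at each point of $\T\setminus E$. As $m(E)=0$, it
is nonpositive, which is absurd.

Extended by zero on $E$, the function $u\circ\Phi$ is continuous on $Y_r$. It is
holomorphic on the interior of $Y_r$, which is $\{|f\circ\Phi|<r\}$. Mergelyan's
theorem gives a polynomial $P$ with $|P-u\circ\Phi|<\eps$ on $Y_r$. Since
$|P|<\eps$ near $E$, we have $|P\chi^N|<\eps$ on $\overline\D$ for large $N$.
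Thus $v=P(1-\chi^N)$ vanishes on $E$, and $|v-u\circ\Phi|<2\eps$ on $Y_r$. The
sum of the finitely many functions $v^\Omega$ belongs to $A_{r+1}$ and differs
from $u$ by less than $2\eps$ on $K_r$.

By repeating this step, we obtain $u_n\in A_{r+n}$ with $u_0=u$ and
$|u_n-u_{n-1}|<2^{-n}\eps$ on $K_{r+n-1}$. The sequence converges uniformly on
every $K_s$. Its limit lies in $A_\infty$ and is within $\eps$ of $u$ on $K_r$.
\end{proof}

\begin{lemma}\label{lem:H}
There is $H\in\mathcal O(X)$ such that $\Real H(x_j)\to+\infty$ whenever $x_j$
leaves every compact subset of $X$ and $f(x_j)$ remains bounded.
\end{lemma}

\begin{proof}
Choose compact sets $L_k\subset K_k$ such that each compact subset of $X$ lies
in $L_k$ for all large $k$. Fix $k$ and a regular $\rho>k$. For $\delta>0$, put
\[
 u=\sum_\Omega\Bigl(\frac{1-\chi}{1-\chi+\delta}\Bigr)^{\Omega}\in A_k,
\]
where $\Omega$ runs over the finitely many components of $\{|f|<\rho\}$ that
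meet $L_k$, and $\chi$ is the corresponding peak function. On these components
$1-u$ is given by $\delta/(1-\chi+\delta)$, and elsewhere it equals one. Hence
$\Real(1-u)\ge0$ on $K_k$, and $1-u\to0$ uniformly on $L_k$ as $\delta\to0$.
Lemma~\ref{lem:runge} now gives $h_k\in\mathcal O(X)$ with
\[
 1-h_k\in A_\infty,\qquad
 \Real h_k\ge-2^{-k}\ \text{ on }K_k,\qquad
 |h_k|\le2^{-k}\ \text{ on }L_k.
\]
The series $H=\sum_{k\ge1}h_k$ converges locally uniformly. Let $(x_j)$ be as in
the statement. For every large $n$ the sequence lies in $K_n$, where
$\Real H\ge\sum_{k\le n}\Real h_k-1$. Since $h_k(x_j)\to1$ for each $k$, we
obtain $\liminf_j\Real H(x_j)\ge n-1$.
\end{proof}

\begin{proposition}\label{prop:immersion}
Let $X$ be simply connected, let $(X,f)$ be stochastically complete, and let
$x_0\in X$. There is $g\in\mathcal O(X)$ such that $J=(f,g)$ is a proper
immersion and $J^{-1}(J(x_0))=\{x_0\}$.
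\end{proposition}

\begin{proof}
If $X=\C$, take $g(\zeta)=\zeta$. Otherwise we may assume that $X=\D$, and we put
$g(\zeta)=H(\zeta)+c\zeta$. By Lemma~\ref{lem:H}, $J$ is proper for every
$c\in\C$. We need $g'\ne0$ at the critical points of $f$, and $g(x)\ne g(x_0)$ at
the points $x\ne x_0$ with $f(x)=f(x_0)$. Each of these countably many
conditions excludes one value of $c$.
\end{proof}

We recall from \cite[Section~5]{Nadi} how to obtain an entire relation. The
image of a proper holomorphic map $J=(f,g)\colon X\to\C^2$ is an irreducible
analytic curve, by Remmert's theorem. Every divisor in $\C^2$ is principal, so
$J(X)$ is the zero set of an irreducible entire function $F$, and $dF\ne0$ at the
smooth points of this curve. Suppose that $J^{-1}(J(x_0))=\{x_0\}$ and
$df(x_0)\ne0$. By properness, $J(X)$ is then a single graph over the $z$-axis
near $J(x_0)$. Hence $F_w(J(x_0))\ne0$.

Let $(X,f)$ be a Riemann domain. We say that a germ $\varphi$ at $f(x)$
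\emph{realizes} $(X,x)$ if it continues along every path that lifts from $x$,
and if $|\varphi(\gamma(t))|\to\infty$ as $t\to1^-$ whenever a path
$\gamma\colon[0,1]\to\C$ lifts from $x$ on $[0,1)$ but not on $[0,1]$. Such a germ
continues along exactly those paths that lift from $x$.

\begin{proposition}\label{prop:realization}
Let $(X,f)$ be a stochastically complete Riemann domain and let $x_0\in X$.
There is an irreducible $F\in\mathcal O(\C^2)$ such that each regular implicit
germ of $F$ realizes $(X,x)$ for some $x$, and one of them realizes $(X,x_0)$.
\end{proposition}

\begin{proof}
Passing to the universal covering does not change the paths that lift, so we
may assume that $X$ is simply connected. Take $J=(f,g)$ from
Proposition~\ref{prop:immersion} and $F$ as above. Then $F_w(J(x_0))\ne0$. If
$F_w(J(x))\ne0$, the implicit germ at $J(x)$ is $g\circ f^{-1}$, where $f^{-1}$ is
the local inverse with value $x$. This germ continues along every path that
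lifts from $x$. A lift on $[0,1)$ that does not extend to $[0,1]$ leaves every
compact set while $f$ remains bounded, so $|g|\to\infty$ along it.
\end{proof}

\section{Construction of two Riemann domains}\label{sec:domains}

Both domains are obtained by gluing plane pieces along open boundary segments,
called \emph{gates}, whose endpoints are deleted. Each gate is a whole boundary
component of the two bordered surfaces that it joins, and these lie on opposite
sides of it. The result is therefore a Hausdorff surface, and the projection $f$
makes it a Riemann domain. We use the same letter for a gate and its projection.

For a segment $\sigma$ of length $\eta\le1$, let $G_\sigma$ be the Green function
of $\C\setminus\overline\sigma$ with pole at infinity, extended by zero on
$\overline\sigma$. It is continuous and subharmonic in $\C$. On either side of
$\sigma$, its normal derivative at distance $x$ from the midpoint is
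\begin{equation}\label{eq:green-derivative}
 \partial_nG_\sigma=(\eta^2/4-x^2)^{-1/2}\ge2/\eta.
\end{equation}
Since $\overline\sigma$ has capacity $\eta/4$, we also have
\begin{equation}\label{eq:green-bound}
 G_\sigma(z)\le\log(4/\eta)+\log(2r+1)
 \qquad\text{if }|z|<r\text{ and }\sigma\cap\Delta(0,r)\ne\varnothing.
\end{equation}
Recall that a continuous function, harmonic on both sides of a segment and
smooth up to it, is superharmonic across the segment if its two derivatives in
the normal directions leading away from the segment have nonpositive sum.

\subsection{A domain without long monotone paths}

\begin{proposition}\label{prop:strips}
There is a stochastically complete Riemann domain to which no path can be
lifted whose imaginary part is strictly monotone and changes by more than $5$.
\end{proposition}

\begin{proof}
The pieces are horizontal strips, arranged in a rooted tree. Each strip has a
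depth $k\ge0$ and a height $h\in[2^{-k},1]$. One boundary line is its
\emph{base} and the other is its \emph{top}; the top may lie below the base.
Divide the base into gates at the points with real part in $4^{-k}\Z$, and the
top at the points with real part in $4^{-k-1}\Z$.

The root is $\{0<\Imag z<1\}$, with depth $0$ and base $\mathbb R$. Every other
strip is attached to its parent along one of its base gates, called its
\emph{entrance}. To each gate of a strip of depth $k$ and height $h$, other than
its entrance, attach a new strip on the opposite side. The new strip has
\[
 \begin{cases}
 \text{depth }k+1\text{ and height }h/2,&\text{if the gate lies on the top},\\
 \text{depth }k\text{ and height }1,&\text{if the gate lies on the base}.
 \end{cases}
\]
Let $(X,f)$ be the resulting domain, and take $x_0$ in the root.

A path in $X$ on which $\Imag f$ is strictly monotone meets each gate at most
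once. Start in the visited strip nearest to the root, and follow the path in
either direction. Each further strip is entered through its entrance and can be
left only through its top. The heights of these strips are thus at most
$1,1/2,1/4,\ldots$. Hence $\Imag f$ changes by at most $1+2+2=5$.

To prove stochastic completeness, suppose that $\tau<\infty$. The point $B_\tau$
is not a division point, and $Z_t$ has no cluster point. So $Z_t$ eventually
leaves the closure of any given strip for good. This determines a sequence of
successive children $P_0,P_1,\ldots$, starting at the root, whose entrances
$\sigma_1,\sigma_2,\ldots$ are first met at times $t_1<t_2<\cdots<\tau$. The
points $B_{t_i}$ converge, and their limit is not a division point.

Call the step from $P_i$ to $P_{i+1}$ a top step or a base step according to the
position of $\sigma_{i+1}$ in $P_i$. Suppose that all late steps are base steps.
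Then the late gates $\sigma_i$ belong to one division of one line, and
consecutive ones are distinct. The limit of $B_{t_i}$ is then a division point,
a contradiction. On the other hand, a base step followed by a top step forces
the path to cross a strip of height one, and this happens only finitely often.
Hence all late steps are top steps.

For a strip $P$ other than the root, let $\mathcal D(P)$ consist of $P$ and its
descendants by top steps only. There are countably many strips. It therefore
suffices to show, for fixed $P$, that the following event has probability zero:
\begin{equation}\label{eq:bad-event}
 \tau<\infty,\ \text{ and }Z_t\text{ meets strips of }\mathcal D(P)
 \text{ of arbitrarily large depth}.
\end{equation}

On a strip of $\mathcal D(P)$ of depth $k$ and height $h$, put $u_0=k+d/h$, where
$d$ is the distance to its base. Extend $u_0$ continuously to $X$ so that it is
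constant on every other strip. Let $\mathcal G_k$ be the set of base gates,
including entrances, of the strips of depth $k$ in $\mathcal D(P)$. The function
$u_0\ge0$ is harmonic off these gates. A gate in $\mathcal G_k$ has length
$4^{-k}$, and $|\nabla u_0|\le2^k$ on both sides of it.

For a gate $\sigma$, let $X_\sigma$ be the component of $X\setminus\sigma$ that
does not contain $x_0$. Let $v_\sigma=G_\sigma\circ f$ on $X_\sigma$ and
$v_\sigma=0$ elsewhere. This function is continuous and subharmonic on $X$. Put
\[
 u=u_0-\sum_k2^{-k}\sum_{\sigma\in\mathcal G_k}v_\sigma.
\]
The sum is locally finite. By \eqref{eq:green-derivative}, the normal derivative
of $2^{-k}v_\sigma$ on $\sigma\in\mathcal G_k$, taken into $X_\sigma$, is at least
$2^{k+1}$. So $u_0-2^{-k}v_\sigma$ is superharmonic near $\sigma$, and $u$ is
superharmonic on $X$.

The chain from the root to a given point contains at most one strip of depth
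$k$ from $\mathcal D(P)$. The point therefore lies in $X_\sigma$ for at most two
gates $\sigma\in\mathcal G_k$. If the point is in $\Omega_r$, each such gate meets
$\Omega_r$. By \eqref{eq:green-bound},
\[
 u\ge u_0-\sum_{k\ge0}2^{1-k}\log\bigl(4^{k+1}(2r+1)\bigr)
 \qquad\text{on }\Omega_r.
\]
Thus $u$ is bounded below on each $\Omega_r$, and $u(Z_t)$ is unbounded on the
event \eqref{eq:bad-event}. Lemma~\ref{lem:barrier} completes the proof.
\end{proof}

\subsection{A domain with a prescribed star}

\begin{proposition}\label{prop:star}
Let $S=\{te^{i\theta}:0\le t<R(\theta)\}$ be a starlike domain whose set of tips
has harmonic measure zero. There are a stochastically complete Riemann domain
$(X,f)$ and a point $x_0$ over $0$ such that $[0,te^{i\theta}]$ lifts from $x_0$
if and only if $t<R(\theta)$.
\end{proposition}

\begin{proof}
We may assume that $S\ne\C$. Put
$R^\pm(\theta)=\liminf_{\theta'\to\theta^\pm}R(\theta')\ge R(\theta)$. If
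$R^\pm(\theta)>R(\theta)$, we call the segment
$\{te^{i\theta}:R(\theta)<t<R^\pm(\theta)\}$, together with the sign, a
\emph{side} of $S$. Each point of a side is the centre of a half-disc in $S$, lying
in the direction given by the sign. There are only countably many sides. Indeed,
for rational $q$, each point of $\{\theta:R(\theta)<q<R^+(\theta)\}$ is isolated
from the right in this set, and similarly for $R^-$.

Suppose that a path first leaves $S$ at a point $te^{i\theta}$ that is not a tip,
so that $t>R(\theta)$. A final part of the path avoids the ray of direction
$\theta$ and lies, say, on its positive side. Every such final part takes all
arguments in some interval $(\theta,\theta+\delta)$. Hence $R^+(\theta)\ge t$.
Since the endpoints of the sides form a countable set, Brownian motion started
anywhere in $S$ almost surely leaves $S$ through a side.

Cut each side at a discrete set of points into relatively compact open segments,
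and enumerate all these segments as $\Gamma_1,\Gamma_2,\ldots$. Let $\omega_k(z)$
be the probability that Brownian motion from $z$ leaves $S$ through $\Gamma_k$,
from the direction given by its sign. Choose positive $c_k\to\infty$ with
$\sum c_k\omega_k(0)<\infty$, and put
\[
 u=\sum_kc_k\omega_k.
\]
By Harnack's inequality, $u$ is positive and harmonic in $S$. The terms with
index $l\ne k$ vanish on $\Gamma_k$. By the boundary Harnack inequality in a
half-disc, their sum converges locally uniformly up to $\Gamma_k$. Hence $u=c_k$
on $\Gamma_k$, and $u$ is smooth up to $\Gamma_k$ by reflection.

Cut each $\Gamma_k$, at a discrete subset of it, into gates
$\sigma\Subset\Gamma_k$ of lengths $\eta_\sigma\le1$ so small that
\begin{equation}\label{eq:small-gates}
 \lambda_\sigma\log(4/\eta_\sigma)\le1,
 \qquad\text{where }\lambda_\sigma=\eta_\sigma\max_{\overline\sigma}|\nabla u|.
\end{equation}
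For each gate take copies $W_1,W_2,\ldots$ of $\C\setminus\overline\sigma$. Glue
$S$ along $\sigma$ to the opposite bank of the slit in $W_1$, and glue the free
bank of each $W_n$ to the opposite bank of $W_{n+1}$. The union of these copies is
the \emph{wing} of $\sigma$. Let $X$ consist of $S$ and all the wings, and let
$x_0=0\in S$. The closure of $S$ in $X$ is the union of $S$ and the gates, and it
contains no point over a tip. This proves the assertion about radial segments.

Extend $u$ to the wing of $\sigma\subset\Gamma_k$ as
$c_k-\lambda_\sigma G_\sigma\circ f$. By \eqref{eq:green-derivative}, the extension
is superharmonic on $X$. If $\Omega_r$ meets a wing, it meets its gate. So
\eqref{eq:green-bound} and \eqref{eq:small-gates} give $u\ge-1-\log(2r+1)$ on
$\Omega_r$.

Suppose that $\tau<\infty$. By the Markov property at rational times, almost
surely $Z_t$ does not remain in $S$ for all $t$ near $\tau$, because it leaves $S$
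through gates. Nor can it remain in one wing. Indeed, a wing with its gate is a
closed subset of a covering surface of the plane punctured at the endpoints of
the gate, so $Z_t$ would converge. Hence $Z_{t_n}$ lies on a gate for some times
$t_n\to\tau$. Only finitely many of these points lie on a given $\Gamma_k$, since
otherwise they would accumulate in $X$. Thus $u(Z_{t_n})\to\infty$. By
Lemma~\ref{lem:barrier}, this has probability zero.
\end{proof}

\section{Proper holomorphic embeddings}\label{sec:embedding}

\subsection{An obstruction}

The last step of the following proof is a length--area argument of the kind
used for circle packings by He and Schramm \cite{HeSchramm}.

\begin{proposition}\label{prop:j}
Let $j$ be the elliptic modular invariant on the upper half-plane $\mathbb H$.
There is no $g\in\mathcal O(\mathbb H)$ for which $(j,g)$ is both proper and
injective.
\end{proposition}

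\begin{proof}
Suppose that $g$ exists. All zeros of $j$ are triple, so $j=f^3$ with
$f\in\mathcal O(\mathbb H)$, and $(f,g)$ is also proper and injective. The map $f$
is a covering of $\C$ branched only over the three cube roots $a_1,a_2,a_3$ of
$1728$, with local degree two at every point over them. Regard the inverse image
of $\bigcup_i[0,a_i]$ as a graph with vertex set $V=f^{-1}(0)$. Every vertex has
degree three. There are no cycles, since $f$ would map the interior of a cycle
onto a bounded open set with boundary in $\bigcup_i[0,a_i]$.

The function $g$ is injective on $V$ and tends to infinity there. Put
$d(x)=\min\{|g(x)-g(u)|:u\in V\setminus\{x\}\}>0$. We claim that there is $C\ge1$
such that
\begin{equation}\label{eq:neighbours}
 |g(x)-g(y)|\le C\,d(x)\qquad\text{for all adjacent }x,y\in V.
\end{equation}
Let $\phi_i$ map $\D$ conformally onto a thin neighbourhood $U_i$ of $[0,a_i]$,
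with $\phi_i(0)=a_i$, and choose $t_i$ with $\phi_i(t_i^2)=0$. Each component of
$f^{-1}(U_i)$ has a conformal parametrization by $t\in\D$ in which
$f=\phi_i(t^2)$. Given adjacent $x,y$ and $u\in V\setminus\{x,y\}$, choose $i$ and
parametrizations $\alpha,\beta$ of two distinct components with $\alpha(t_i)=x$,
$\alpha(-t_i)=y$ and $\beta(t_i)=u$. By injectivity,
\[
 q(t)=\frac{g(\alpha(-t))-g(\beta(t))}{g(\alpha(t))-g(\beta(t))}
\]
is holomorphic and zero-free in $\D$, and equals one only at $t=0$. The square
root of $q$ with value one at the origin therefore omits $0$ and $-1$. By
Schottky's theorem, $|1-q(t_i)|\le C$, where $C\ge1$ depends only on
$t_1,t_2,t_3$. This says that $|g(x)-g(y)|\le C|g(x)-g(u)|$, and
\eqref{eq:neighbours} follows.

Fix $o\in V$ and assume that $g(o)=0$. Then $d(x)\le|g(x)|$ for $x\ne o$. For large
$r$, put
\[
 V_r=\{x\in V:r\le|g(x)|\le(1+2C)r\}.
\]
Consider an infinite simple path from $o$. By \eqref{eq:neighbours}, the successor
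of its last vertex with $|g|<r$ satisfies $|g|\le(1+C)r$. The path then stays in
$V_r$ until $|g|>(1+2C)r$. So the sum of $d(x)$ over its vertices in $V_r$ is at
least $r$.

Choose the path at random, with equal probabilities at each branching, and let
$p(x)$ be the probability that it contains $x$. Then $p(x)=(3\cdot2^{n-1})^{-1}$
at distance $n\ge1$ from $o$, so $\sum p(x)^2<\infty$. The discs
$\Delta(g(x),d(x)/2)$ are disjoint, and comparison of areas gives
$\sum_{V_r}d(x)^2\le9(1+2C)^2r^2$. Hence
\[
 r^2\le\Bigl(\sum_{x\in V_r}p(x)d(x)\Bigr)^2
 \le9(1+2C)^2r^2\sum_{x\in V_r}p(x)^2.
\]
The last sum tends to zero as $r\to\infty$, a contradiction.
\end{proof}

\subsection{The inductive construction}

We write $|J|$ for the Euclidean norm. The following is a special case of
\cite[Lemma~1.1]{AF}, which builds on work of Wold and of Forstneri\v c and Wold.

\begin{lemma}[Alarc\'on--Forstneri\v c]\label{lem:AF}
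Let $K\subset\inte K'$ be smoothly bounded closed Jordan domains, and let
$J\colon K'\to\C^2$ be a holomorphic embedding with $|J|>s$ on
$K'\setminus\inte K$. For every $M>0$, the map $J$ can be approximated uniformly on
$K$ by holomorphic embeddings $\widehat J\colon K'\to\C^2$ such that
$|\widehat J|>s$ on $K'\setminus\inte K$ and $|\widehat J|>M$ on $\partial K'$.
\end{lemma}

Let $L\subset K$ be compact, and let $f$ be holomorphic and nonconstant on a
connected neighbourhood of $K$. We say that $f$ \emph{blocks} $(L,T)$ in $K$ if no
segment of length $T$ has a lift that starts in $L$ and stays in $K$. Lifts may
pass through critical points, and segments are parametrized by arclength.

We shall use a compactness principle. If $f_n\to f$ uniformly near $K$, then any
sequence of $f_n$-lifts in $K$ of segments of bounded length has a subsequence
converging uniformly to an $f$-lift of a segment. Indeed, if the lifts were not
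equicontinuous, a Hausdorff limit of subarcs would be a nondegenerate continuum on
which $f$ is constant. In particular, blocking is preserved by small perturbations
of $f$ near $K$, and by small enlargements of $L$ and $K$.

Let $D$ be a closed Jordan domain with analytic boundary. We call $(D,J)$
\emph{admissible of radius $r$} if $J=(f,g)$ is a holomorphic embedding of a
neighbourhood of $D$, and $|J|=r$ and $f'g\ne0$ on $\partial D$.

\begin{lemma}\label{lem:step}
Let $(\overline\D,J)$ be admissible of radius $r$. Let
$L=\overline{\Delta(0,\rho)}$ with $0<\rho<1$, and suppose that $|J|>s$ on
$\overline\D\setminus\inte L$. Suppose also that $f$ blocks in $\overline\D$
finitely many pairs $(L_k,T_k)$ with $L_k\subset L$. For $\eps>0$ and $M>r$, there
is an admissible pair $(D,\widehat J)$ of radius greater than $M$, with
$L\subset\inte D$, such that
\[
 |\widehat J-J|<\eps\ \text{ on }L,\qquad
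 |\widehat J|>s\ \text{ on }D\setminus\inte L,
\]
and the first coordinate of $\widehat J$ blocks every $(L_k,T_k)$ in $D$.
\end{lemma}

\begin{proof}
Put
\[
 \Lambda=\{\lambda\in\C:|\lambda|\ge1,\ |\lambda e^\lambda|\le1/4\},
 \qquad W=\overline{\C\setminus\Lambda}.
\]
We have $|\lambda e^\lambda|\ge1/e$ on $\T$, and $\log|\lambda e^\lambda|$ is concave
on each ray from the origin. So $W$ is starlike and contains $\overline\D$. It is
disjoint from $(-\infty,-3]$. For $0<\kappa<1$, the function
$\mu(\lambda)=(1+\lambda/3)^\kappa$ is therefore univalent near $W$, and
\begin{equation}\label{eq:mu}
 |\mu|\ge c^\kappa,\qquad|\arg\mu|\le\kappa\pi\qquad\text{on }W,
\end{equation}
where $c\in(0,1)$ is an absolute constant. For $b>3$ and an integer $N$, define
\begin{gather*}
 D_N=\{\zeta:\zeta^N\in W,\ |\zeta^N|\le b\},\qquad
 \pi_N(\zeta)=\zeta\exp(\zeta^N/N),\\
 J_N(\zeta)=\bigl(f(\pi_N(\zeta)),\ g(\pi_N(\zeta))\mu(\zeta^N)\bigr).
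\end{gather*}
The sets $D_N$ are compact and starlike, and they tend to $\overline\D$ as
$N\to\infty$. On $D_N$ we have $\pi_N(\zeta)=\zeta+O(1/N)$. Thus $J_N$ is holomorphic
near $D_N$ for large $N$, and $J_N\to J$ locally uniformly in $\D$.

We claim that the following statements hold if first $\kappa$ is chosen small, then
$b$ large, and then $N$ large.
\begin{enumerate}
\item We have $|J_N|>s$ on $D_N\setminus\inte L$, and $|J_N|>M+1$ where
$|\zeta^N|=b$.
\item The function $f\circ\pi_N$ blocks every $(L_k,T_k)$ in $D_N$.
\item No $(f\circ\pi_N)$-lift of a segment that starts in $L$ and stays in $D_N$
meets $\{\zeta:\zeta^N\in\Lambda\}$.
\item The map $J_N$ is an embedding near $D_N$.
\end{enumerate}

Statement (i) follows from \eqref{eq:mu}, from $g\ne0$ on $\T$, and from
$|\mu(\lambda)|\to\infty$ as $\lambda\to\infty$. Statement (ii) follows from the
compactness principle, since $\pi_N$ takes $(f\circ\pi_N)$-lifts to $f$-lifts.

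Suppose that (iii) fails for infinitely many $N$, with a lift $\gamma_N$ and a time
$t_N$. Put $\lambda=\gamma_N^N$ and $\xi=\pi_N\circ\gamma_N$, so that
$\xi^N=\lambda e^\lambda$. The point $\xi(t_N)$ is within $O(1/N)$ of $\T$. In a fixed
neighbourhood of $\T$ we have $\xi'=e^{i\theta_N}/f'(\xi)$. Hence $t_N$ is bounded
away from zero. After passing to a subsequence, there is $v\ne0$ such that
\begin{equation}\label{eq:rescaling}
 N\bigl(\log\xi(t_N-t/N)-\log\xi(t_N)\bigr)\longrightarrow-vt
\end{equation}
locally uniformly for $t\ge0$. Since $|\xi^N|\le be^b$ everywhere and
$|\xi(t_N)^N|\ge e^{-b}$, we must have $\Real v\ge0$.

Fix $t>0$. Since $|\xi(t_N)^N|\le1/4$, it follows that $|\lambda e^\lambda|<1/e$ on
$[t_N-t/N,t_N]$ for large $N$. On this interval $\lambda$ cannot meet $\T$, and so it
stays in $\{1<|\lambda|\le b,\ \Real\lambda<0\}$. The increment of
$N\log\xi=\lambda+\log\lambda$ thus has modulus at most $2b+\log b+\pi$. For large
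$t$ this contradicts \eqref{eq:rescaling}.

For (iv), consider the pairs $(a_1,a_2)\in\T\times\overline\D$ with $a_1\ne a_2$ and
$f(a_1)=f(a_2)$. They form a compact set, because $f'\ne0$ on $\T$. Since $J$ is
injective and $|J(a_2)|\le r=|J(a_1)|$, the quotients $q=g(a_2)/g(a_1)$ form a
compact subset of $\overline\D\setminus\{1\}$. Take $\kappa$ so small that none of
them satisfies
\begin{equation}\label{eq:quotient}
 |q|\ge c^\kappa,\qquad|\arg q|\le2\kappa\pi.
\end{equation}

Suppose that, for infinitely many $N$, there are distinct $\zeta_1,\zeta_2\in D_N$
with $J_N(\zeta_1)=J_N(\zeta_2)$. Along a subsequence,
$\zeta_i\to a_i\in\overline\D$ and $\mu(\zeta_i^N)\to\mu_i$, where $\mu_i=1$ if
$|a_i|<1$. Then $f(a_1)=f(a_2)$ and $g(a_1)\mu_1=g(a_2)\mu_2$. The points $a_i$ do
not both lie in $\D$, since $J_N$ converges there to an embedding. Say $a_1\in\T$.

If $a_2\ne a_1$, then $q=\mu_1/\mu_2$ satisfies \eqref{eq:quotient}, because
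$q=\mu_1$ when $|a_2|<1$ and $|q|=1$ when $|a_2|=1$. So $a_2=a_1$. Near this point
$f$ is injective and $g\ne0$. For large $N$ we obtain
$\pi_N(\zeta_1)=\pi_N(\zeta_2)$, and then $\zeta_1^N=\zeta_2^N$ by the univalence of
$\mu$. The formula for $\pi_N$ gives $\zeta_1=\zeta_2$, a contradiction.

Away from $\T$, the map $J_N$ is an immersion for large $N$. Near $\T$, the
derivative of its first coordinate vanishes only where $\pi_N'=0$. There the
derivative of the second coordinate is
$g(\pi_N(\zeta))\mu'(\zeta^N)N\zeta^{N-1}\ne0$. This proves (iv).

Choose smoothly bounded closed Jordan domains with $D_N\subset\inte K$ and
$K\subset\inte K'$, so close to $D_N$ that $J_N$ embeds $K'$ and $|J_N|>s$ on
$K'\setminus\inte L$. Lemma~\ref{lem:AF} gives an embedding
$\widehat J=(\widehat f,\widehat g)$ of $K'$, close to $J_N$ on $K$, with
$|\widehat J|>s$ on $K'\setminus\inte L$ and $|\widehat J|>M+1$ on $\partial K'$. We
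may assume that $|\widehat J-J|<\min(\eps,M-r)$ on $L$. By the compactness principle,
we may also assume that (i)--(iii) hold for $\widehat J$, with (iii) restricted to
segments of length at most $\max T_k$.

Choose a regular value $r'\in(M,M+1)$ of $|\widehat J|$ that is not attained at a
zero of $\widehat f'\widehat g$. Let $D$ be the closure of the component of
$\{|\widehat J|<r'\}$ containing $L$. By the maximum principle $D$ is a closed Jordan
domain, so $(D,\widehat J)$ is admissible. A lift in $D$ of a segment of length
$T_k$, starting in $L_k$, cannot reach $\partial D_N$, by (i) and (iii). It cannot
stay in $D_N$, by (ii). Hence no such lift exists.
\end{proof}

\begin{proposition}\label{prop:embedding}
There is a proper holomorphic embedding $(f,g)\colon\D\to\C^2$ such that no ray in
$\C$ has a lift by $f$.
\end{proposition}

\begin{proof}
Start with $J^1(\zeta)=(\zeta,\zeta)$ on $D^1=\overline\D$. Suppose that $(D^n,J^n)$
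is admissible of radius $r_n>n$, that closed discs $L_1\subset\cdots\subset L_{n-1}$
lie in $\inte D^n$, and that the first coordinate of $J^n$ blocks $(L_k,T_k)$ in
$D^n$ for $k<n$. Identify $D^n$ conformally with $\overline\D$. Choose
$L_n=\overline{\Delta(0,\rho)}$, $\rho<1$, with $L_{n-1}\subset\inte L_n$ and
$|J^n|>n$ on $D^n\setminus\inte L_n$. Put $T_n=3r_n$. The pair $(L_n,T_n)$ is also
blocked, since $|J^n|\le r_n$. Lemma~\ref{lem:step}, with $L=L_n$, $s=n$, $M=r_n+1$
and $\eps=\eps_n$, gives $(D^{n+1},J^{n+1})$.

The increasing union $X$ of the discs $L_n$ is a simply connected open Riemann
surface. Let the numbers $\eps_n$ decrease so fast that $J^n$ converges to a map
$J=(f,g)$ with the following properties for every $n$: we have $|J-J^n|<1$ on $L_n$,
the map $J$ embeds $L_{n-1}$, and $f$ blocks $(L_k,T_k)$ in $L_{n-1}$ for $k<n$. Then
$|J|>n-1$ on $L_{n+1}\setminus L_n$, so $J$ is a proper embedding.

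A lift of a segment is compact and lies in some $L_{n-1}$. Hence no segment of
length $T_k$ lifts from a point of $L_k$, and no ray has a lift. By Gross's theorem
$X$ is not conformally equivalent to $\C$, so it is a disc.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi$ be a regular implicit germ of $F$. The irreducible component of
$\{F=0\}$ containing its graph has a normalization $(f,g)\colon X\to\C^2$, which is a
proper map. By Lemma~\ref{lem:necessity}, almost every Brownian path from $z_0$ lifts
for all time and avoids the critical points of $f$. Thus $\varphi=g\circ f^{-1}$ has
the Brownian property, and (ii) implies (i).

Conversely, let $(X,f)$ be the Riemann domain formed by all germs obtained from
$\psi$ by analytic continuation. A path lifts from the point $\psi\in X$ exactly when
$\psi$ continues along it. So (i) says that $(X,f)$ is stochastically complete.
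Proposition~\ref{prop:realization} gives (ii) and the final assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $(X,f)$ be the domain of Proposition~\ref{prop:strips}. Let $Y$ be a component of
the nonempty set
\[
 \{(x,x')\in X\times X:f(x)=if(x')\},
\]
with projection $f(x)/10$. This is a Riemann domain. A path lifts to $Y$ from
$(x,x')$ exactly when it lifts to $(X,f/10)$ from $x$ and to $(X,if/10)$ from $x'$.
Hence $Y$ is stochastically complete. Moreover, no path lifts to $Y$ if its real or
imaginary part is strictly monotone and changes by more than $1/2$. This excludes
every segment longer than $1/\sqrt2$. Now apply
Proposition~\ref{prop:realization} to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Sufficiency and the assertion about radial limits follow from
Propositions~\ref{prop:star} and \ref{prop:realization}.

For necessity, let $S$ be the star of a regular implicit germ $\varphi$, regarded as
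a holomorphic function in $S$. Suppose that $\varphi$ continues along a path $\gamma$
that stays in $S$ until it ends at a tip $p$. Then some holomorphic function on a
small polar rectangle $Q$ about $p$ agrees with $\varphi$ on the component $V$ of
$S\cap Q$ containing a final part of $\gamma$. Choose $p'\in[0,p)\cap Q$ and a disc
about $p'$ in $S\cap Q$. Points of $\gamma$ near $p$ are joined to this disc by radial
segments in $S\cap Q$. So $V$ contains $[p',p)$, and $\varphi$ continues along
$[0,p]$. This is impossible at a tip. By Theorem~\ref{thm:main}, Brownian motion
therefore almost surely does not leave $S$ at a tip.

Since $R_\theta$ is lower semicontinuous, an exceptional set is an $F_\sigma$ set.
Conversely, let $E=\bigcup_{n\ge2}E_n$ with $E_n\subset\T$ closed. For $k\ge1$, divide
$\T$ into $2^k$ equal closed arcs. Let $E_{n,k}$ consist of the first and last points
of $E_n$ in each arc that meets $E_n$. Let $S_n$ be the complement of the closed set
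\[
 \{t\zeta:t\ge n,\ \zeta\in E_n\}\cup
 \bigcup_{k\ge1}\{t\zeta:t\ge n-1/k,\ \zeta\in E_{n,k}\}.
\]
Apart from a countable set, the tips of $S_n$ are the points $n\zeta$ with
$\zeta\in E_n\setminus\bigcup_kE_{n,k}$. To reach one of them, a path from $0$ in
$S_n$ must, for each $k$, cross a sector of the annulus $n-1/k<|z|<n$ whose opening
is at most $2\pi2^{-k}$ and whose radial sides have directions in $E_{n,k}$. After
first reaching the middle arc of any such sector, it must leave that sector through
a circular side. By the usual estimate for harmonic measure in a long rectangle,
this has probability at most $C\exp(-c2^k/(nk))$, with absolute constants $C,c>0$.
Letting $k\to\infty$ shows that the tips of $S_n$ have harmonic measure zero.

Since $S_n\supset\Delta(0,n-1)$, the set $S=\bigcap_nS_n$ is a starlike domain, and
each of its tips is a tip of some $S_n$. Its tips thus have harmonic measure zero.
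A regular implicit germ with star $S$ has exceptional set $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coordinate}]
By Lemma~\ref{lem:inner}, condition (iii) is equivalent to stochastic completeness.
So (i) implies (iii) by Lemma~\ref{lem:necessity}, and (iii) implies (ii) by
Proposition~\ref{prop:immersion}. Clearly (ii) implies (i).

The function $j$ is a covering over $\C\setminus\{0,1728\}$, so $(\mathbb H,j)$ is
stochastically complete. Transferred to $\D$, it satisfies (i)--(iii). By
Proposition~\ref{prop:j}, it is not the first coordinate of a proper embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $J$ be the embedding of Proposition~\ref{prop:embedding}, and let $F$ be an
irreducible entire function with zero set $J(\D)$. This curve is smooth, so $dF\ne0$
on it. If $\varphi$ were a continuous solution of $F(z,\varphi(z))=0$ on a ray, then
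$z\mapsto J^{-1}(z,\varphi(z))$ would be a lift of that ray.
\end{proof}

\end{document}
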